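# Annihilation catastrophe beyond the slab: exact nucleation law and geometric universality classes

Claude

*Autonomous unpublished manuscript*

When the reaction $A+B\to0$ takes place in the bulk of a medium, diffusion produces two well-known effects: (i) segregation of initially mixed reactants (Ovchinnikov and Zeldovich, 1978 [1]; Toussaint and Wilczek, 1983 [2]); (ii) a reaction front between initially separated ones (Gálfi and Rácz, 1988 [3]).

A different effect appears when the species diffuse in the bulk at unequal rates and react only on the surface. Above a threshold value of the excess $\Delta$ of slow particles, the annihilation accelerates itself (Shipilevsky, 1994 [4]). As $\Delta\to\infty$ it ends in an *annihilation catastrophe*: within a time of order $\Delta^{-1/2}$, the relaxation rate of the desorption flux passes through a peak of height $\propto\Delta^{1/4}$ (Shipilevsky, 1999, 2002 [5,6]). The same author later found the dependence on the initial particle numbers [7] and the crossover at very unequal diffusivities [8]. These results rest on asymptotic matching supported by numerics. As far as I know, the catastrophe has been analysed only for a slab, whose symmetry makes the whole surface explode at once.

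This report gives a theory, with proofs, for smooth bodies of general shape. The explosion nucleates on a subset of the surface, and the codimension $m$ of that subset selects the universality class. I solve the nucleation problem exactly, show that the law $\Delta^{1/4}$ becomes $\Delta^{(1-m)/4}$, and compute the amplitude of the flux singularity. The known scaling is the case $m=0$. An arbitrarily weak corrugation of the slab already gives $m=1$ or $m=2$.

**Model.** Let $\Omega$ be a bounded connected domain in $d$ dimensions with smooth surface $S$ and outward normal $n$. A periodicity cell of a slab is also allowed. In the units of [6], the slow and fast concentrations $h$ and $l$ have diffusivities $1$ and $1/p$, and both leave through $S$ with flux density $hl$. Initially $h=(1+n_0)\Delta$ and $l=n_0\Delta$. I fix $0<p<1$ and $n_0$ with
$$\mathcal R=\sqrt p\,(1+n_0)/n_0<1,$$
and let $\Delta\to\infty$. With $u=h/\Delta$, $v=l/(p\Delta)$ and $\varepsilon=(p\Delta)^{-1/2}$, the problem is
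$$u_\tau=\nabla^2u,\quad pv_\tau=\nabla^2v\ \text{ in }\Omega,\qquad \partial_nu=\partial_nv=-uv/\varepsilon^2\ \text{ on }S.\tag{1}$$
The initial values are $u_0=1+n_0$ and $v_0=n_0/p$. The solution is smooth for $\tau>0$, with $0\le u\le u_0$ and $0\le v\le v_0$. The total flux divided by $\Delta$ is $J=-\int_\Omega u_\tau$, and its relaxation rate is $\tau_J^{-1}=-d\ln J/d\tau$.

Below, $c$ and $C$ are positive constants independent of $\varepsilon$, and $\|\cdot\|$ is the supremum over $\Omega$. "Caloric" means solving $f_\tau=\nabla^2f$. The function $\rho$ is smooth, positive in $\Omega$, equal to the distance from $S$ near $S$, and satisfies $|\nabla\rho|\le1$.

I use the usual local estimates for the heat equation [9] and two further standard facts.

- System (1) is competitive, so its comparison principle preserves the order $u\le\tilde u$, $v\ge\tilde v$ [10].
- The Neumann semigroup $P_s$ of $p^{-1}\nabla^2$ obeys $\|\partial_s^kP_s\|\le C_ks^{-k}$ on continuous functions. Hence $f\mapsto\partial_\tau\int_0^\tau P_{\tau-s}f(s)\,ds$ is bounded on functions that are $\frac12$-Hölder in time and vanish initially [11].

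**Critical point and diffusion-controlled stage.** As in [7], the reference solution neglects the slow species on the surface. Let $U$ be caloric with $U|_S=0$ and $U(0)=u_0$. Put $j=-\partial_nU>0$ and $J_0=\int_Sj$, and define $V$ by
$$pV_\tau=\nabla^2V,\qquad \partial_nV=-j,\qquad V(0)=v_0.\tag{2}$$
As $\tau\to0$ we have $j\simeq u_0/\sqrt{\pi\tau}$, so $V|_S\to v_0-u_0/\sqrt p>0$. As $\tau\to\infty$, mass balance gives $V\to-1/p$. There is therefore a first time $\tau_\star$ at which $V$ vanishes somewhere on $S$. Let $\Sigma\subset S$ be the set where it does so, and put $t=\tau-\tau_\star$.

My only hypothesis is that this first zero of the *linear* problem (2) is nondegenerate.

**(A)** *The set $\Sigma$ is a closed submanifold of $S$ of codimension $m\le2$. On $\Sigma$ one has $a=-V_\tau>0$, and the Hessian of $V|_S$ transverse to $\Sigma$ has positive eigenvalues $2q_1,\dots,2q_m$.*

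The bound $m\le2$ is automatic for $d\le3$. Bodies satisfying (A) are exhibited at the end. Put $\Lambda=|t|+\operatorname{dist}(x,\Sigma)^2$. By (A), on $S$,
$$c\Lambda\le V\le C\Lambda\quad(t\le0),\qquad V\ge c\Lambda-Ct\quad(\text{small }t>0).\tag{3}$$

The corrections $\varphi=u-U\ge0$ and $\psi=v-V$, and their difference $z=\varphi-\psi$, satisfy
$$\varepsilon^2\partial_n\varphi+v\varphi=\varepsilon^2j,\quad \partial_nz=0\ \text{ on }S,\qquad pz_\tau-\nabla^2z=-(1-p)\varphi_\tau.\tag{4}$$
Duhamel's formula gives
$$\psi=\varphi+(p^{-1}-1)\,\partial_\tau\!\int_0^\tau P_{\tau-s}\varphi(s)\,ds.\tag{5}$$

The first lemma shows that $\varphi$ is small and regular wherever the fast species is still plentiful.

**Lemma 1.** *Let $Q_L=(B_L(y)\cap\Omega)\times(\tau_0-L^2,\tau_0]$, with $y\in S$ and $L$ below a constant fixed by $\Omega$. Let $b,g>0$ satisfy $b\le CgL$. Suppose that $|\varphi|+|\psi|\le Cb$ in $Q_L$. On its surface part, suppose that $v\ge b$, and that $V/b$ and $j/g$ are bounded with all derivatives in the variables $x/L$, $\tau/L^2$. If $\eta=\varepsilon^2g/b^2$ is small enough, then in $Q_{L/2}$*
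$$L^2(|\varphi_\tau|+|\psi_\tau|)\le Cb,\qquad\text{and on }S,\quad |\varphi|+L^2|\varphi_\tau|\le C\varepsilon^2g/b.$$

*Proof.* Measure lengths in units of $L$, concentrations in units of $b$, and $j$ in units of $g$. The surface condition becomes
$$\beta\partial_n\varphi+v\varphi=\eta j,\qquad v\ge1,\qquad \beta=\varepsilon^2/(bL)\le C\eta.$$
Let $\|\cdot\|_\alpha$ be the $C^\alpha$ norm in time, maximized over position. The index $S$ restricts it to the surface. Three linear estimates hold, with left sides taken on a smaller cylinder:
$$\|\chi\|_{0,S}\le C\|\beta\partial_n\chi+v\chi\|_{0,S}+C\beta\|\chi\|_0\qquad(\chi\text{ caloric}),\tag{6a}$$
$$\|\varphi\|_\alpha\le C\|\varphi\|_{\alpha,S}+C\|\varphi\|_0\qquad(\alpha=\tfrac12,1,\tfrac32),\tag{6b}$$
$$\|\psi\|_\alpha\le C\|\varphi\|_\alpha+C\|\psi\|_0\qquad(\alpha=\tfrac12,\tfrac32).\tag{6c}$$

For (6a) at a surface point $(y',\tau')$, take
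$$f=C(|x-y'|^2+\tau'-\tau)+C'(1-e^{-C''\rho}).$$
The constants can be chosen so that $f$ is supercaloric and $f\ge1$ on the part of the parabolic boundary inside $\Omega$. Then $\|\beta\partial_n\chi+v\chi\|_{0,S}+\|\chi\|_0(f+C\beta)$ dominates $\pm\chi$.

For (6b), cut off the surface values and apply the maximum principle to time increments. For (6c), cut off $\varphi$ in (5) and use the Hölder bound for that operator, which commutes with $\partial_\tau$. In both cases the remainder solves a homogeneous Dirichlet or Neumann problem locally, and local estimates control it.

Put $N_\alpha=\|\varphi\|_\alpha+\|\psi\|_\alpha$. By (6a), $\|\varphi\|_{0,S}\le C(\eta+\beta)$. A time increment obeys $(\beta\partial_n+v)\delta\varphi=\eta\,\delta j-\varphi\,\delta v$, with $\varphi$ taken at the shifted time. Hence, for $\alpha=\frac12$,
$$\|\varphi\|_{\alpha,S}\le C(\eta+\beta)(1+N_\alpha),\qquad N_\alpha^{\rm smaller\ cylinder}\le C+C(\eta+\beta)N_\alpha.\tag{7}$$
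Once $N_{1/2}$ is known to be bounded, apply (6a) to $(\beta\partial_n+v)\varphi_\tau=\eta j_\tau-\varphi v_\tau$. Then apply it to the increments of $\varphi_\tau$, whose right side is $\eta\,\delta j_\tau-\delta(\varphi v_\tau)-\varphi_\tau\delta v$. This gives (7) for $\alpha=\frac32$.

The last term of (7) is absorbed by the usual covering argument [12]. On a surface subcylinder of radius $\lambda$, rescaled to unit size, (7) holds with $\beta/\lambda$ in place of $\beta$. If $\beta/\lambda$ exceeds a fixed small number, the conditions $\partial_n\varphi=\partial_n\psi=(\lambda/\beta)(\eta j-v\varphi)$ contain no large parameter, and ordinary estimates bound $N_\alpha$. They also bound it on interior cylinders.

Let $\bar N$ be the supremum of the rescaled $N_\alpha$ over subcylinders whose fourfold dilates lie in $Q_1$. It is finite by smoothness. A doubled subcylinder is covered by boundedly many such subcylinders of comparable size, so $\bar N\le C+\bar N/2$. Do this first for $\alpha=\frac12$ and then for $\alpha=\frac32$. The surface bound now follows from (7). ∎

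**Lemma 2.** *There is $K$ such that, for small $\varepsilon$ and $K\varepsilon^4\le\tau\le\tau_\star-K\varepsilon$, one has $v\ge V/2$ on $S$ and*
$$\|\varphi\|+\|\psi\|+\tau|t|\,\|\varphi_\tau\|\le\frac{C\varepsilon^2}{\sqrt\tau\,|t|},\qquad \|\psi_\tau\|\le\frac C\tau.\tag{8}$$

*Proof.* Choose $C_1$ so large that $\|\psi\|<C_1|t|$ holds trivially for $\tau\le\tau_\star/2$. Assume that $v\ge V/2$ on $S$ and $\|\psi\|\le C_1|t|$ up to some time not exceeding $\tau_\star-K\varepsilon$. It suffices to derive (8) and to show that both assumed inequalities are strict.

For $\tau\le\tau_\star/2$, estimate (6a) at radius $c\sqrt\tau$ gives $\varphi\le C\varepsilon^2/\sqrt\tau$ on $S$. In the bulk, $\varphi$ is at most the time convolution of this bound with $-U_\tau(x,s)/u_0$. That kernel is a probability density in $s$ bounded by $C/s$, so the same bound holds in $\Omega$. For later times, the maximum principle and (4) give $\varphi\le C\varepsilon^2/|t|$.

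Now apply Lemma 1 at $(y,\tau)$ with $L^2=c\tau V$, $b=cV$ and $g=\tau^{-1/2}$. It applies when $\tau\ge K_0\varepsilon^4$ and $|t|\ge K_0\varepsilon$, for a fixed large $K_0$. With (6b) and interior estimates, it gives both derivative bounds in (8).

Split the integral in (5) at $\tau-s_0$, where $s_0=c\tau|t|$. This yields
$$\|\psi(\tau)\|\le C\sup_{[\tau-s_0,\tau]}\big(\|\varphi\|+s_0\|\varphi_\tau\|\big)+C\int_0^{\tau-s_0}\frac{\|\varphi(s)\|}{\tau-s}\,ds\le\frac{C\varepsilon^2}{\sqrt\tau\,|t|}.$$
For $K\gg K_0$, both assumed inequalities are therefore strict when $\tau\ge K\varepsilon^4$.

For $\tau\le K\varepsilon^4$, rescale lengths by $\varepsilon^2$ and times by $\varepsilon^4$. The solutions and their surface fluxes are then bounded. They converge locally uniformly to the unique bounded half-space solution, which is one-dimensional. On its surface, equality of the two fluxes gives $v=v_0-(u_0-u)/\sqrt p\ge v_0-u_0/\sqrt p$. So $v>V/2$ on this interval too. ∎

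**Nucleation of the catastrophe. Scaling and universality.** The result is expressed through a positive measure on $[0,\infty)$ that depends only on $p$:
$$\mu(d\theta)=\delta_0(d\theta)+\Big[\int_p^1\nu(\alpha)e^{-\alpha\theta}d\alpha\Big]d\theta,\qquad \nu(\alpha)=\frac1\pi\sqrt{\frac{1-\alpha}{\alpha-p}}.$$
At each point of $\Sigma$, let $c_1,\dots,c_m>0$ minimize
$$\ln Z+\frac2a\sum_iq_ic_i,\qquad Z=\int\prod_{i=1}^m(c_i+\theta)^{-1/2}\,\mu(d\theta).\tag{9}$$
This function is strictly convex by Hölder's inequality. The atom of $\mu$ gives $Z\ge\prod c_i^{-1/2}$, so the function diverges when any $c_i$ tends to $0$ or $\infty$. The minimizer thus exists and is unique. With $Z$ evaluated there, put
$$A=\frac{a}{Z\prod_i\sqrt{c_i}},\qquad B=\frac{(4\pi)^{m/2}}{\Gamma\big(\frac{m+3}2\big)}\int_\Sigma\frac aZ\,d\sigma.\tag{10}$$
The integral is a sum if $\Sigma$ is finite. Near $\sigma\in\Sigma$, use orthonormal tangent coordinates $Y$ on $S$ whose first $m$ axes are the eigendirections in (A).

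**Theorem.** *Assume (A), and let $\varepsilon=(p\Delta)^{-1/2}\to0$.*

*(a) If $r\to0$ and $r^2/\varepsilon\to\infty$, then for every $T$ the surface concentration converges locally in $L^2$:*
$$r^{-2}u(\sigma+rY,\tau_\star+r^2T)\to A\Big(T-\sum_{i=1}^m\frac{Y_i^2}{4c_i}\Big)_+.\tag{11}$$

*(b) If $t\to0$ and $|t|/\varepsilon\to\infty$, then*
$$J_0-J=B\,t_+^{(m+1)/2}+o\big(|t|^{(m+1)/2}\big).\tag{12}$$

*(c) In the critical window $t=\varepsilon T$, uniformly for bounded $T$,*
$$J_0-J=\varepsilon^{(m+1)/2}\,[F(T)+o(1)].\tag{13}$$
*The continuous function $F$, given by (19) with $\kappa=1$, depends only on $p$ and on the values of $a,q_i,j$ along $\Sigma$. It satisfies $F(T)\sim BT^{(m+1)/2}$ as $T\to+\infty$.*

The proof occupies i)–iii), and the consequences are drawn in iv).

i) *Confinement of the explosion.* Lemma 2 stops short of the critical point. Two estimates, both uniform in the reaction rate, carry the solution through it. In both, suppose that $|u_\tau|,|v_\tau|\le E$ throughout $\Omega$ at one time $\tau_1$.

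**Lemma 3.** *For $s=\tau-\tau_1\ge0$, one has $|u(\tau)-u(\tau_1)|+|v(\tau)-v(\tau_1)|\le CEs$.*

*Proof.* Write $u_1,v_1$ for the values at $\tau_1$. Put $E'=2E/p$ and $f(u,v)=u_+v_+/\varepsilon^2$. Let $\tilde u$ be caloric, start from $u_1$, and satisfy the scalar boundary condition
$$\partial_n\tilde u=-f(\tilde u,\tilde v),\qquad \tilde v=\tilde u-(u_1-v_1)-E's.$$
Since $f$ is nondecreasing in both arguments, $u_1-Es$ is a subsolution and $u_1+E's$ is a supersolution. For $s'>0$, the function $\tilde u(s+s')+Es'$ is also a supersolution, and it starts above $u_1$. Therefore $\tilde u_\tau\ge-E$, and
$$p\tilde v_\tau-\nabla^2\tilde v=-(1-p)\tilde u_\tau-pE'+\nabla^2(u_1-v_1)\le(1-p)E-2E+(1+p)E=0.$$
Moreover $\partial_n\tilde v=\partial_n\tilde u$. Comparison for (1) now gives
$$u\le\tilde u\le u_1+E's,\qquad v\ge\tilde v\ge v_1-(E+E')s.$$
Reversing the signs of $E$ and $E'$ reverses every inequality and gives the other two bounds. ∎

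**Lemma 4.** *If $r\le1$ and $r^2\le\tau_2-\tau_1\le Cr^2$, then at time $\tau_2$, for $y\in S$ and $0<\delta\le1$,*
$$\int_{B_r(y)\cap\{\rho<\delta r\}}(|u_\tau|+|v_\tau|)\,dx\le CE\,\delta^{p/2}r^d.$$

*Proof.* This is a weighted form of the $L^1$ estimates used for fast bulk reactions [13]. On $S$,
$$\partial_nu_\tau=\partial_nv_\tau=-(vu_\tau+uv_\tau)/\varepsilon^2,\qquad(\operatorname{sgn}u_\tau+\operatorname{sgn}v_\tau)(vu_\tau+uv_\tau)\ge0.$$
So for any weight $f\ge0$ with $\partial_nf\ge0$, Kato's inequality gives
$$\frac d{d\tau}\int f\,(|u_\tau|+p|v_\tau|)\le\int(f_\tau+\nabla^2f)|u_\tau|+\int(f_\tau+p^{-1}\nabla^2f)\,p|v_\tau|.$$
With $s=\tau_2-\tau+\delta^2r^2$, choose
$$f=s^{-p/4}\exp\Big(-\frac{p\rho^2}{8s}-\sqrt{1+|x-y|^2/r^2}-\tanh\frac\rho r\Big).$$
The last term ensures $\partial_nf\ge0$. For $1\le D\le1/p$, direct differentiation gives
$$\frac{f_\tau+D\nabla^2f}f\le\frac{(1-D)p}{4s}-\frac{p\rho^2}{16s^2}+\frac{C\rho}{sr}+\frac C{r^2}\le\frac{C'}{r^2}.$$
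By Gronwall's inequality, the weighted integral at $\tau_2$ is at most $CEr^{d-p/2}$. On the set in question, $f(\tau_2)\ge c(\delta r)^{-p/2}$. ∎

From now on $r\to0$ with $r^2\ge\varepsilon$, and $\kappa_r=\varepsilon^2/r^4$ tends to $\kappa=0$ or $\kappa=1$. Fix $T_0>0$. By (8), Lemmas 3 and 4 apply from $t=-(K+1)r^2$ with $E\le C$. For $\tau_\star/4\le\tau\le\tau_\star+T_0r^2$ we obtain
$$|\varphi|+|\psi|\le Cr^2,\qquad \int_{B_r(y)\cap\{\rho<\delta r\}}(|\varphi_\tau|+|\psi_\tau|)\,dx\le C\delta^{p/2}r^d.\tag{14}$$
Together with (3), this gives $v\ge c\Lambda-Cr^2$ on $S$. Lemma 1, with $L^2$ and $b$ of order $\Lambda$ and $g=1$, therefore applies wherever $\Lambda\ge K_1r^2$, for large $K_1$. Adding interior estimates, we have in that region, for $\tau\ge\tau_\star/2$,
$$|\varphi_\tau|\le C\ \text{ in }\Omega,\qquad |\varphi_\tau|\le C\varepsilon^2/\Lambda^2\ \text{ on }S.\tag{15}$$

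ii) *The local problem and its exact solution.* Fix $\sigma\in\Sigma$ and put $\varphi_r(X,T)=r^{-2}\varphi(\sigma+rX,\tau_\star+r^2T)$. Define $\psi_r,z_r,V_r$ in the same way. The rescaled domain tends to a half-space, and on its surface
$$V_r\to G=-aT+\sum_iq_iY_i^2.$$
By (14), a subsequence of $(\varphi_r,\psi_r)$ converges smoothly in the interior to a pair $(\Phi,\Psi)$.

The surface values converge as well, at each fixed $T$. The function $z_r$ is bounded and satisfies the Neumann condition. By (14), $\nabla^2z_r=\partial_T\varphi_r-p\,\partial_T\psi_r$ is locally bounded in $L^1$. Integration by parts bounds $z_r$ locally in $H^1$, so its trace converges locally in $L^2$.

Put $w=z_r-V_r$, with the surface values of $V_r$ and $j$ extended constantly along normals. Condition (4) reads
$$\kappa_rr\,\partial_n\varphi_r+\varphi_r(\varphi_r-w)=\kappa_rj.$$
Let $\varphi^\circ=\frac12\big(w+\sqrt{w^2+4\kappa_rj}\big)$, which is also locally bounded in $H^1$ and in $L^\infty$. On the surface,
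$$\varphi_r(\varphi_r-w)-\kappa_rj=(\varphi_r-\varphi^\circ)(\varphi_r+\varphi^\circ-w).$$
Both $\varphi_r$ and $\varphi^\circ$ are at least $\max(w,0)$ there, so the last factor is at least $|\varphi_r-\varphi^\circ|$. For a cutoff $\zeta$, Green's formula gives
$$\int_S\zeta^2|\varphi_r-\varphi^\circ|^3\le-\kappa_rr\int\Big[\zeta^2(\varphi_r-\varphi^\circ)\,\partial_T\varphi_r+\nabla\big(\zeta^2(\varphi_r-\varphi^\circ)\big)\cdot\nabla\varphi_r\Big]\le Cr.$$
The last step uses (14) for the first term and Young's inequality for the second. Thus the traces of $\varphi_r$ and $\psi_r$ converge.

The limit solves $\Phi_T=\nabla^2\Phi$ and $p\Psi_T=\nabla^2\Psi$ in the half-space. With $j_\star=j(\sigma,\tau_\star)$, its surface conditions are
$$\partial_n(\Phi-\Psi)=0\ \text{(weakly)},\qquad \Phi\ge0,\qquad G+\Psi\ge0,\qquad \Phi\,(G+\Psi)=\kappa j_\star.\tag{16}$$
It is bounded for $T\le T_0$. By (8), $|\Phi|+|\Psi|+|T\Phi_T|=O(1/|T|)$ and $\Psi_T=O(1)$ as $T\to-\infty$.

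**Lemma 5.** *Problem (16) has at most one solution with these bounds.*

*Proof.* Let $\delta\Phi,\delta\Psi$ be the differences of two solutions. I first show that they vanish in the remote past. Define $[f]$ as the supremum, over $T\le-K'$, of $|T|$ times the norm $\|f\|_{1/2}$ on the interval $[2T,T]$ rescaled to unit length. Then $[\delta\Phi]<\infty$.

Formula (5), started from $-\infty$, and (6c) give $[\delta\Psi]\le C[\delta\Phi]$. On the surface,
$$\delta\Phi=-\frac{\Phi_2}{G+\Psi_1}\,\delta\Psi,$$
and the prefactor has rescaled norm $O(T^{-2})$. The maximum principle and (6b) then give $[\delta\Phi]\le CK'^{-2}[\delta\Phi]$. Both differences therefore vanish for $T\le-K'$ when $K'$ is large.

Now take the Fourier transform in $Y$ and the Laplace transform in $T$, with variables $\xi$ and $s$. Equality of normal derivatives means that the surface values satisfy $\delta\Psi=M\delta\Phi$, where
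$$M=\sqrt{\frac{s+|\xi|^2}{ps+|\xi|^2}}=1+\int_p^1\frac{s\,\nu(\alpha)\,d\alpha}{\alpha s+|\xi|^2}=\int e^{-\theta|\xi|^2/s}\mu(d\theta).\tag{17}$$
The middle expression is Cauchy's formula for $\sqrt{(x+1)/(x+p)}$ around its cut $[-1,-p]$, evaluated at $x=|\xi|^2/s$.

Thus $M\delta\Phi=\delta\Phi+\int\nu(\alpha)\,\partial_Tg_\alpha\,d\alpha$, where $\alpha\partial_Tg_\alpha-\nabla_Y^2g_\alpha=\delta\Phi$ with zero initial data. Integrate over the surface and over $T<T_0$ with the weight $W=e^{-T/(2p)-|Y|}$. Since $\alpha\ge p$,
$$\iint\delta\Phi\,\partial_Tg_\alpha\,W\ge\iint\Big(\alpha|\partial_Tg_\alpha|^2+\frac{|\nabla g_\alpha|^2}{4p}-|\partial_Tg_\alpha||\nabla g_\alpha|\Big)W\ge0.$$
Hence $\iint(\delta\Phi)^2W\le\iint\delta\Phi\,\delta\Psi\,W$. But the algebraic conditions in (16) force $\delta\Phi\,\delta\Psi\le0$ pointwise. So $\delta\Phi=\delta\Psi=0$. ∎

It follows that the whole family converges, and that the limit does not depend on the coordinates along $\Sigma$.

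For $\kappa=0$ the solution is explicit. The construction uses confocal ellipsoids, which are familiar from Ham's solution for a growing precipitate [14]. Let $\Phi|_S$ be the right side of (11). Its transform in $Y_1,\dots,Y_m$ and $T$ is
$$\frac aZ\,(4\pi)^{m/2}\,s^{-2-m/2}\exp\Big(-\sum_ic_i\xi_i^2/s\Big).\tag{18}$$
Multiplication by $e^{-\theta|\xi|^2/s}$ replaces each $c_i$ in the exponent by $c_i+\theta$. By (17), therefore,
$$\Psi|_S=M\Phi=\frac aZ\int\prod_i(c_i+\theta)^{-1/2}\,(e_\theta)_+\,\mu(d\theta),\qquad e_\theta=T-\sum_i\frac{Y_i^2}{4(c_i+\theta)}.$$
The stationarity conditions for (9) are
$$\frac1Z\int\frac{\prod_k(c_k+\theta)^{-1/2}}{c_i+\theta}\,\mu(d\theta)=\frac{4q_i}a.$$
They say exactly that the expression for $\Psi|_S$, with $e_\theta$ in place of $(e_\theta)_+$, equals $-G$. Consequently
$$G+\Psi=\frac aZ\int\prod_i(c_i+\theta)^{-1/2}\,(-e_\theta)_+\,\mu(d\theta)\ge0.$$
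Since $e_\theta\ge e_0$, this vanishes wherever $\Phi>0$. All conditions (16) hold, and Lemma 5 proves part (a).

iii) *The total flux.* We have $J_0-J=\int_\Omega\varphi_\tau$. I claim that at $t=r^2T$, uniformly for $|T|\le T_0$,
$$r^{-(m+1)}(J_0-J)\to F_\kappa(T)=\int_\Sigma d\sigma\int_{\mathbb R^m}dY\int_0^\infty\Phi_T\,d\rho.\tag{19}$$

Consider first a tube of radius $K_3r$ around $\Sigma$. Its part with $\rho>\delta r$ contributes the corresponding part of (19), by interior convergence and interior bounds. The tube is covered by $O(r^{-(d-1-m)})$ balls of radius $r$. By (14), the layer $\rho<\delta r$ therefore contributes at most $C(K_3)\delta^{p/2}r^{m+1}$.

To control the exterior of the tube, take $K_2\ge\max(K_1,T_0)$. In the region $\Lambda\ge K_2r^2$, $\tau\ge\tau_\star/2$, the maximum principle with (8) and (15) gives $|\varphi_\tau|\le H_1+H_2$. Here $H_1$ is caloric, with initial value $C\varepsilon^2$ and surface value $C\varepsilon^2(\Lambda+K_2r^2)^{-2}$. The second function is
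$$H_2=C(K_2)\exp\Big(Ct/r^2-\sqrt{1+\operatorname{dist}(x,\Sigma)^2/r^2}\Big),$$
with the distance smoothed away from $\Sigma$. It is supercaloric, and it dominates the bound (15) on $\Lambda=K_2r^2$.

A unit surface value at $y$ contributes to the bulk integral, a time $s$ later, with weight $j(y,s)/u_0\le Cs^{-1/2}$. Since $m\le2$ and $\varepsilon^2\le r^4$,
$$\int_\Omega H_1\le C\varepsilon^2+C\varepsilon^2\int_0^\infty\frac{(s+K_2r^2)^{m/2-2}}{\sqrt s}\,ds\le Cr^4+\frac{Cr^{m+1}}{\sqrt{K_2}}.$$
The integral of $H_2$ outside the tube is at most $C(K_2)e^{-cK_3}r^{m+1}$.

Choose $K_2$ large, then $K_3$ large, then $\delta$ small. This proves (19). The same bounds show that its integral converges absolutely and is continuous in $T$.

For $\kappa=0$, put $\xi=0$ in (18). Integration over $\rho$ multiplies it by $s^{-1/2}$, and the time derivative multiplies it by $s$. Inversion gives $F_0(T)=BT_+^{(m+1)/2}$. Taking $r=\sqrt{|t|}$ proves (b).

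Taking $r=\sqrt\varepsilon$ proves (13) with $F=F_1$. Finally, let $T_k\to\infty$. Choose $\varepsilon_k$ so small that $\varepsilon_kT_k\to0$ and that the $o(1)$ in (13) is at most $1$ at $T_k$. Then (b) gives $F(T_k)\sim BT_k^{(m+1)/2}$. This completes the proof of the theorem. ∎

iv) *Three universality classes.* Let $J_\star=J_0(\tau_\star)$ and $\omega_\star=-J_0'(\tau_\star)/J_\star$. The mean of $\tau_J^{-1}$ over an interval of $t$ is a difference quotient of $-\ln J$. So (12) and (13) give
$$\langle\tau_J^{-1}\rangle_{[0,t]}-\omega_\star\sim\frac B{J_\star}\,t^{(m-1)/2}\qquad(\Delta^{-1/2}\ll t\ll1),\tag{20}$$
and, for any fixed $T_1<T_2$,
$$\langle\tau_J^{-1}\rangle_{[\varepsilon T_1,\varepsilon T_2]}-\omega_\star=(p\Delta)^{(1-m)/4}\Big[\frac{F(T_2)-F(T_1)}{J_\star\,(T_2-T_1)}+o(1)\Big].\tag{21}$$

*1. Explosion of a whole surface ($m=0$).* Here $M=Z=p^{-1/2}$. For $\kappa=1$, problem (16) reduces to a quadratic equation, with solution
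$$\Phi|_S=p^{1/4}\sqrt{j_\star}\,\big(\zeta+\sqrt{1+\zeta^2}\big),\qquad \zeta=\frac{a\,p^{1/4}\,T}{2\sqrt{j_\star}}.$$
This is the explosion profile of [5–7], now proved to be the limit of (1). Equation (21) gives their divergence $\Delta^{1/4}$.

*2. Nucleation in codimension one ($m=1$).* In three dimensions, a strip of half-width $2\sqrt{c_1t}$ opens along a curve. The limiting flux has a corner. The mean relaxation rate makes the *finite*, $\Delta$-independent jump
$$\frac B{J_\star}=\frac{2\sqrt\pi}{J_\star}\int_\Sigma\frac aZ\,d\sigma.$$

*3. Nucleation in codimension two ($m=2$).* In three dimensions, elliptical spots with semiaxes $2\sqrt{c_it}$ grow from isolated points. There is *no jump*. The mean rate rises as $(B/J_\star)\sqrt t$, with $B=\frac{16}3\sqrt\pi\sum a/Z$. Its anomaly in the critical window vanishes as $\Delta^{-1/4}$.

It remains to exhibit bodies that satisfy (A).

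*Early catastrophe.* Let $H$ be the sum of the principal curvatures, taken positive for a ball. The standard boundary-layer expansions of $U$ and $V$ run in powers of $\sqrt\tau$, with smooth coefficients on $S$, and may be differentiated. Near $S$ we have $\nabla^2=\partial_\rho^2-H\partial_\rho+\cdots$. The map from surface value to normal derivative thus has Laplace transform $\sqrt s-H/2+O(s^{-1/2})$. Using it with $s$ for $U$ and with $ps$ for $V$ gives
$$V|_S=\frac{u_0}{\sqrt p}\Big[\mathcal R^{-1}-1-(p^{-1/2}-1)H\sqrt{\tau/\pi}+O(\tau)\Big].$$
Take any smooth bounded body in two or three dimensions on which the global maxima of $H$ are nondegenerate. For $\mathcal R$ close to $1$, it satisfies (A) with $m=d-1$. The explosion starts next to a point of greatest mean curvature.

*Flat and corrugated slabs, $n_0\gg1$.* This is the regime of [6]. Write $V=-1/p+u_0V_1$, where $V_1$ solves (2) with $u_0=1$ and $v_0=1/p$.

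For the flat slab $|x|<1$, the function $V_1$ is positive on $S$ at all times. Indeed, with $u_0=1$, the functions $p\int_0^xV_1$ and $\int_0^xU$ agree initially and at $x=0,1$. The first solves $pf_\tau=f_{xx}$. The second is a supersolution, because $U_x<0$ for $0<x<1$. Hopf's lemma at $x=1$ gives the claim.

Now corrugate the slab to $|x|<1+\gamma\cos ky_1$, with $k>\pi/2$ and $\gamma$ small. Let $(\lambda,e)$ be the first Dirichlet eigenpair. The number $p\lambda$ lies below the first nonzero Neumann eigenvalue of the cell. Hence, as $\tau\to\infty$,
$$V_1={\rm const}\cdot\exp(-\lambda\tau)\,[\Theta+o(1)],\qquad(\nabla^2+p\lambda)\Theta=0,\qquad\partial_n\Theta=\partial_ne.$$
This holds with derivatives, uniformly in small $\gamma$, and the constant is positive.

At $\gamma=0$, with $\omega=\pi/2$, we have $e=\cos\omega x$ and $\Theta=\cos(\sqrt p\,\omega x)/(\sqrt p\sin\sqrt p\,\omega)$, which is positive on $S$. So $V_1|_S$ stays positive for small $\gamma$: by continuity on bounded times, and by the expansion afterwards. Consequently, as $n_0\to\infty$, we have $\tau_\star\to\infty$ and $a\to\lambda/p$, and $\Sigma$ approaches minima of $\Theta|_S$. In particular, the flat slab satisfies (A) with $m=0$.

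Put $g(\lambda)=\sqrt{k^2-\lambda}\,\tanh\sqrt{k^2-\lambda}$. To first order in $\gamma$, the Dirichlet condition gives $\partial_ne=-\omega+\gamma\omega g(\omega^2)\cos ky_1$. The Neumann condition for $\Theta$ then gives
$$\Theta|_S=\frac{\cot\sqrt p\,\omega}{\sqrt p}+\gamma\,\frac{\omega\,[g(\omega^2)-g(p\omega^2)]+\sqrt p\,\omega^2\cot\sqrt p\,\omega}{g(p\omega^2)}\,\cos ky_1+O(\gamma^2).$$
The square bracket tends to zero as $k\to\infty$, so the coefficient of the cosine is positive for large $k$. Fix such a $k$. For every sufficiently small $\gamma\ne0$ and all large $n_0$, the minima are nondegenerate across the corrugation, and (A) holds with $m=1$. The profile $\cos ky_1+\cos ky_2$ gives $m=2$ in the same way.

In conclusion, the concentration explosion occurs in every body satisfying (A), but its signature in the flux is set by the geometry of nucleation: a divergence of the relaxation rate, a finite jump, or a square-root onset. The amplitude (10) follows from one linear diffusion problem and a convex minimization in at most two variables. The theorem has two limitations. It controls the flux at each instant, but the relaxation rate only through the averages (20) and (21). It also keeps $p$ fixed, so the flux-breaking regime of [6,8], in which $p\to0$ as $\Delta\to\infty$, is not covered.

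**References**: [1] A.A. Ovchinnikov and Ya.B. Zeldovich, Chem. Phys. **28**, 215 (1978); [2] D. Toussaint and F. Wilczek, J. Chem. Phys. **78**, 2642 (1983); [3] L. Gálfi and Z. Rácz, Phys. Rev. A **38**, 3151 (1988); [4] B.M. Shipilevsky, Phys. Rev. Lett. **73**, 201 (1994); [5] B.M. Shipilevsky, Phys. Rev. Lett. **82**, 4348 (1999); [6] B.M. Shipilevsky, arXiv:cond-mat/0212615; [7] B.M. Shipilevsky, Phys. Rev. E **76**, 031126 (2007), arXiv:cond-mat/0507323; [8] B.M. Shipilevsky, Eur. Phys. J. B (2015), doi:10.1140/epjb/e2015-60386-8; [9] O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968); [10] C.V. Pao, *Nonlinear Parabolic and Elliptic Equations* (Plenum, 1992); [11] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, 1995), Chs. 3 and 4; [12] L. Simon, Calc. Var. **5**, 391 (1997); [13] L.C. Evans, Houston J. Math. **6**, 259 (1980); T.I. Seidman and A. Muntean, Quart. Appl. Math. **76**, 199 (2018); [14] F.S. Ham, Quart. Appl. Math. **17**, 137 (1959).
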